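\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[$C^{2,\alpha}$ regularity in the Signorini problem]{Edge expansions in a slit domain and a short proof of $C^{2,\alpha}$ regularity in the Signorini problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of C.~Zhang's theorem that regular free boundaries in the variable coefficient Signorini problem are $C^{2,\alpha}$, and of the underlying boundary Harnack principle. The proof rests on one unweighted $L^{2}$ estimate for the Laplacian and a comparison of homogeneities. No equation for the ratio of two solutions is needed.
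\end{abstract}
\maketitle

\section{Introduction}

\subsection{The Signorini problem and its regular points}
Let $B_{1}\subseteq\R^{n+1}$, $n\geq2$, and identify $\R^{n}$ with $\{x_{n+1}=0\}$. A function $U\in H^{1}(B_{1})$ solves the Signorini (or thin obstacle) problem with matrix $A$ and right-hand side $F$ if $U\geq0$ on $\R^{n}$ and
\begin{equation}\label{signorini}
\dv(A\nabla U)\leq F\ \mbox{in }B_{1},\quad\mbox{with equality off the contact set }\{U=0\}\cap\R^{n},
\end{equation}
in the usual variational sense. The free boundary $\Gamma$ is the boundary of the contact set relative to $\R^{n}$. We measure sizes by the averages
\begin{equation*}
\|g\|_{y,r}:=\Big(\fint_{B_{r}(y)}|g|^{2}\Big)^{1/2},\qquad\|g\|_{r}:=\|g\|_{0,r}.
\end{equation*}

\begin{definition}
The point $0\in\Gamma$ is regular if $U$ vanishes there to order $3/2$:
\begin{equation}\label{regular}
\lim_{r\to0}\frac{\log\|U\|_{r}}{\log r}=\frac{3}{2}.
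\end{equation}
\end{definition}

This is the definition used in \cite{KRS17b}. The argument in \cite{Z} starts from the convergence of the normalized blow-ups to a nonzero $3/2$-homogeneous solution. That gives $\|U\|_{r/2}/\|U\|_{r}\to2^{-3/2}$, and hence \eqref{regular}. The formulation by Almgren's frequency is discussed in Remark~\ref{frequency}.

Near a regular point, $\Gamma$ is a $C^{1,\beta}$ graph for some small $\beta>0$. This was proved in \cite{ACS08} for the Laplacian and in \cite{GPSVG16,KRS17a,RS17} for variable coefficients. As in \cite{Z}, it is our starting point.

\subsection{Regularity beyond \texorpdfstring{$C^{1,\beta}$}{C1,beta}}
For the Laplacian, the regular free boundary is smooth \cite{DS16} and in fact analytic \cite{KPS15}. Coefficients that are $C^{k,\alpha}$ in all variables were treated in \cite{KRS17b}. Zhang \cite{Z} considered the following class, in which only H\"older continuity is required in $x_{n+1}$. Throughout, ``even'' and ``odd'' refer to this variable.
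\begin{itemize}
\item[(a)] $A$ is symmetric, $\lambda I\leq A\leq\Lambda I$, and $A\in C^{\alpha}$.
\item[(b)] $A^{i,n+1}=0$ for $i\leq n$.
\item[(c)] $\partial_{i}A\in C^{\alpha}$ and $\partial_{i}A^{n+1,n+1}=0$ for $i\leq n$.
\item[(d)] $A$ is even.
\end{itemize}

\begin{theorem}\label{main}
Let $0<\alpha\leq1/2$, let $A$ satisfy (a)--(d), and let $F\in W^{1,\infty}$. If $U$ is an even solution of \eqref{signorini} and $0\in\Gamma$ is regular, then $\Gamma$ is a $C^{2,\alpha}$ graph near $0$. When $F\equiv0$, the same holds for every $\alpha\in(0,1)$.
\end{theorem}

For $\alpha<1/2$ this is the main theorem of \cite{Z}. The other two cases come from the same proof. The last one is anticipated in a remark of \cite{Z}, and is contained in \cite{KRS17b} when $A$ is $C^{1,\alpha}$ in all variables.

\subsection{Profiles and the boundary Harnack principle}
We keep the notation of \cite{Z}. Write $x=(x^{T},x^{\perp})$ with $x^{\perp}=(x_{n},x_{n+1})$. The slit is $S=\{x_{n}\leq0,\ x_{n+1}=0\}$, and its edge is $\R^{n-1}=\{x^{\perp}=0\}$. For $y$ on the edge, set
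\begin{equation*}
\xi=\re(x_{n}+ix_{n+1})^{1/2},\qquad\xi_{y}=\re\big(x_{n}+i\kappa(y)x_{n+1}\big)^{1/2},\qquad\kappa^{2}=\frac{A^{nn}}{A^{n+1,n+1}}.
\end{equation*}
The profile $\xi_{y}$ vanishes on $S$ and solves $\dv(A(y)\nabla\xi_{y})=0$ elsewhere. A function or vector field has property $(\mathcal{F}_{A})$ in $B_{R}$ if it equals $\xi_{x^{T}}(x)h(x)$, with $h$ of class $C^{\alpha}$ for the path distance of $B_{R}\setminus S$. We also recover the boundary Harnack principle of \cite{Z}.

\begin{theorem}\label{harnack}
Let $0<\alpha\leq1/2$ and let $A$ satisfy (a), (b), (d). Suppose that $u_{1},u_{2}\in H^{1}(B_{1})$ vanish on $S$, that $u_{2}\geq c_{0}\xi$ with $c_{0}>0$, and that
\begin{equation*}
\dv(A\nabla u_{i})=\dv f_{i}+\phi_{i}\quad\mbox{in }B_{1}\setminus S,
\end{equation*}
where $\phi_{i}\in L^{\infty}$, $f_{i}$ has property $(\mathcal{F}_{A})$ in $B_{1}$, and $f_{i}\cdot e_{n+1}=0$. Then $u_{1},u_{2}$ have property $(\mathcal{F}_{A})$ in $B_{1/2}$, the ratio $u_{1}/u_{2}$ extends continuously to the edge, and its restriction to $\R^{n-1}\cap B_{1/2}$ is $C^{1,\alpha}$.
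\end{theorem}

\subsection{The method}
At an edge point $y$, each solution $u_{i}$ has a leading term $a_{i}(y)\xi_{y}$. The function to be studied is $w=a_{1}/a_{2}$. We use two observations.

First, for fixed $y$, the combination $u_{1}-w(y)u_{2}$ solves a uniformly elliptic equation with the same matrix, and its term of degree $1/2$ is zero. Its \emph{leading} term therefore has degree $3/2$, and $C^{\alpha}$ coefficients suffice to identify a leading term. The error is of order $r^{3/2+\alpha}$.

Second, the combinations attached to two points $y,z$ differ by $(w(z)-w(y))u_{2}$. Subtracting their expansions and keeping the part of degree $1/2$ about $z$ gives the Taylor formula for $w$. The expansion at $z$ enters only through its homogeneity. Thus the variation of the profile along the edge, which is the main difficulty in \cite{Z}, plays no role in this step.

\subsection{Comments on earlier proofs}
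Following \cite{TTV24}, the proof in \cite{Z} studies the degenerate equation satisfied by $u_{1}/u_{2}$. It uses a Sobolev space with a weight outside $A_{2}$, weighted Poincar\'e, Hardy and Caccioppoli inequalities, two Campanato iterations, H\"older estimates on cones, and a Hopf lemma. The proof in \cite{KRS17b} uses a hodograph--Legendre transform and Schauder theory for a Grushin operator. For the Laplacian, \cite{DS16} approximates $u_{1}$ by $u_{2}$ times polynomials in $x$ and a regularized distance, with the help of barriers, compactness, and asymptotics for $\nabla u_{2}$. Here all of this is replaced by Lemma~\ref{dyadic}. For recent work in other directions, see \cite{V26} on ratios across nodal sets and \cite{DHMT26} on growth near $C^{1}$ slits.

Several ideas below are borrowed. Finding a leading homogeneous term by repeatedly improving the vanishing order is classical \cite{B55,CF85,H00}. Summing differences of dyadic harmonic replacements is the scheme of \cite{W06}. Lian and Zhang \cite{LZ} used the gain of regularity at boundary points where a solution vanishes to higher order to treat the classical obstacle and one-phase problems. Our first observation is a slit version of their principle. What we add is its combination with the comparison in Section~\ref{sec ratio}.

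Theorem~\ref{main} is proved in Sections~\ref{sec laplace}--\ref{sec proof}. Appendix~\ref{app start} checks that the $C^{1,\beta}$ theory, which is quoted in \cite{Z}, applies under (a)--(d). Appendix~\ref{app pointwise} completes the proof of Theorem~\ref{harnack} and is not needed for Theorem~\ref{main}.

\section{The Laplacian in a slit domain}\label{sec laplace}

Call an $H^{1}$ function \emph{admissible} if it is even and has zero trace on $S$. In Sections~\ref{sec laplace}--\ref{sec ratio}, all equations, including harmonicity, are understood weakly in the complement of $S$. For admissible $v$ and $y\in\R^{n-1}$, the Poincar\'e inequality gives
\begin{equation}\label{poincare}
\|v\|_{y,r}\leq Cr\|\nabla v\|_{y,r}.
\end{equation}
The first lemma is well known, see \cite{DS15,RS17}.

\begin{lemma}\label{modes}
An admissible harmonic function in $B_{R}$ is an $H^{1}$-convergent sum of homogeneous admissible harmonic functions of degrees $\frac12,\frac32,\frac52,\dots$, whose gradients are orthogonal in every $L^{2}(B_{r})$. The terms of degree $\frac12$ and $\frac32$ have the form
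\begin{equation*}
a\xi\qquad\mbox{and}\qquad(p\cdot x^{T})\xi+c\re(x_{n}+ix_{n+1})^{3/2}.
\end{equation*}
\end{lemma}
\begin{proof}
Separate variables, using the even eigenfunctions of the spherical Laplacian with Dirichlet condition on $S$. This gives the expansion and the orthogonality, with positive degrees.

Let $h\neq0$ be a term of degree $d$. By difference quotients, $\partial_{i}h$ is admissible and harmonic for $i<n$. It has degree $d-1$, so it vanishes if $d\leq1$. Hence some nonzero derivative of $h$ in $x^{T}$, possibly $h$ itself, depends only on $x^{\perp}$. That derivative is a multiple of $\re(x_{n}+ix_{n+1})^{k+1/2}$ for an integer $k\geq0$, so $d\in\{\frac12,\frac32,\dots\}$. If $d=\frac12$, then $h=a\xi$. If $d=\frac32$, then $\partial_{i}h=p_{i}\xi$ for $i<n$, and $h-(p\cdot x^{T})\xi$ is a solution depending only on $x^{\perp}$.
\end{proof}

\begin{lemma}\label{dyadic}
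Let $s\in\R$ with $s+1\notin\{\frac12,\frac32,\dots\}$. Let $v$ be admissible in $B_{1}$, with
\begin{equation*}
\Delta v=\dv g,\qquad\|\nabla v\|_{1}\leq M,\qquad\|g\|_{r}\leq Mr^{s}\quad(0<r\leq1).
\end{equation*}
Then there is a sum $P$ of homogeneous admissible harmonic functions of degrees less than $s+1$ such that, with $C=C(n,s)$,
\begin{equation*}
\|\nabla P\|_{1}\leq CM,\qquad\|\nabla(v-P)\|_{r}\leq CMr^{s}\quad(0<r\leq1).
\end{equation*}
\end{lemma}
\begin{proof}
Let $r_{k}=2^{-k}$, and let $h_{k}$ be the admissible harmonic function in $B_{r_{k}}$ equal to $v$ on $\partial B_{r_{k}}$. Testing with $v-h_{k}$ gives
\begin{equation*}
\|\nabla(v-h_{k})\|_{r_{k}}\leq\|g\|_{r_{k}}\leq Mr_{k}^{s}.
\end{equation*}
Hence, with $h_{-1}=0$, we have $\|\nabla(h_{k}-h_{k-1})\|_{r_{k}}\leq CMr_{k}^{s}$ for all $k\geq0$.

By Lemma~\ref{modes}, write $h_{k}-h_{k-1}=p_{k}+q_{k}$, where $p_{k}$ collects the finitely many terms of degree less than $s+1$. Let $\delta>0$ be the distance from $s+1$ to $\{\frac12,\frac32,\dots\}$. Orthogonality and homogeneity give
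\begin{align*}
\|\nabla p_{k}\|_{r}&\leq CMr^{s}(r_{k}/r)^{\delta}\quad\mbox{for }r\geq r_{k},\\
\|\nabla q_{k}\|_{r}&\leq CMr^{s}(r/r_{k})^{\delta}\quad\mbox{for }r\leq r_{k}.
\end{align*}
Taking $r=1$, we see that $P=\sum_{k}p_{k}$ converges and $\|\nabla P\|_{1}\leq CM$. If $r_{m+1}<r\leq r_{m}$, then in $B_{r}$
\begin{equation*}
v-P=(v-h_{m})+\sum_{k\leq m}q_{k}-\sum_{k>m}p_{k},
\end{equation*}
and summing the two geometric series finishes the proof.
\end{proof}

\section{The leading term at an edge point}\label{sec leading}

We write $g=O_{y}(r^{s})$ if $\|g\|_{y,r}\leq Cr^{s}$ for $0<r\leq r_{0}$. In the next proposition, the constants in the conclusions depend only on $n,\alpha,\lambda,\Lambda$, on bounds for $[A]_{C^{\alpha}}$, $\|\nabla u\|_{1}$ and $(1-|y|)^{-1}$, and on the constants in the hypotheses. In our applications they are therefore locally uniform in $y$.

\begin{proposition}\label{expansion}
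Let $0<\alpha<1$ and let $A$ satisfy (a), (b). Let $u$ be an admissible solution of $\dv(A\nabla u)=\dv f$ in $B_{1}$, and let $y\in\R^{n-1}\cap B_{1}$.
\begin{itemize}
\item[(i)] If $f=O_{y}(r^{\alpha-1/2})$, then there is a number $a(y)$, with $|a(y)|\leq C$, such that
\begin{equation*}
\nabla\big(u-a(y)\xi_{y}\big)=O_{y}(r^{\alpha-1/2}),\qquad u=a(y)\xi_{y}+O_{y}(r^{1/2+\alpha}).
\end{equation*}
\item[(ii)] Suppose moreover that $a(y)=0$ and that, for a constant vector $b$,
\begin{equation}\label{field}
f=b\,\xi_{y}+O_{y}(r^{1/2+\alpha}),\qquad|b|\leq C,\quad b\cdot e_{n+1}=0.
\end{equation}
Then there are $p\in\R^{n-1}$, with $|p|\leq C$, and a $3/2$-homogeneous function $Q$ such that
\begin{equation*}
u=P(\cdot-y)+O_{y}(r^{3/2+\alpha}),\qquad P(x)=(p\cdot x^{T})\xi_{y}(x)+Q(x^{\perp}).
\end{equation*}
\end{itemize}
\end{proposition}
\begin{proof}
By (b) and the Gram--Schmidt process, $A(y)$ can be turned into $I$ by a linear map that multiplies $x_{n}$ and $x_{n+1}$ by positive constants and replaces $x^{T}$ by a linear function of $(x^{T},x_{n})$. Such a map preserves $S$, evenness and the form of the statement, and it turns $\xi_{y}$ into a multiple of $\xi$. After a translation and a fixed dilation, we may thus assume $y=0$ and $A(0)=I$.

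In case (i), put $\mu=-\frac12$ and $v=u$. In case (ii), put $\mu=\frac12$ and $v=u-\frac12b_{n}x_{n}\xi$, and note that $\Delta(\frac12b_{n}x_{n}\xi)=b_{n}\partial_{n}\xi=\dv(b\xi)$. In both cases
\begin{equation*}
\Delta v=\dv\big(g+(I-A)\nabla v\big)\quad\mbox{for some }g=O_{0}(r^{\mu+\alpha}).
\end{equation*}
We also have $\nabla v=O_{0}(r^{\sigma})$ for some $\sigma<\mu$. In case (i) take $\sigma=-\frac{n+1}{2}$. In case (ii) take $\sigma=\alpha-\frac12$, using part (i). Decrease $\sigma$ slightly if necessary so that $(\mu-\sigma)/\alpha$ is not an integer, keeping $\sigma>-\frac12$ in case (ii).

Since $|I-A|\leq C|x|^{\alpha}$, Lemma~\ref{dyadic} applies with $s=\sigma+\alpha$ and gives
\begin{equation}\label{gain}
\nabla(v-P)=O_{0}(r^{\sigma+\alpha}).
\end{equation}
Here $P$ is homogeneous of degree $\mu+1$, and it is zero if $\sigma+\alpha<\mu$. Indeed, higher degrees do not occur because $s<\mu+1$. In case (ii) the degree $\frac12$ does not occur because $\|\nabla P\|_{r}\leq Cr^{\sigma}$ with $\sigma>-\frac12$.

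We may therefore replace $\sigma$ by $\min\{\sigma+\alpha,\mu\}$ and repeat. After finitely many steps, \eqref{gain} holds with $\sigma=\mu$. Both assertions now follow from \eqref{poincare} and Lemma~\ref{modes}.
\end{proof}

We call $a$ the \emph{edge coefficient} of $u$. It depends linearly on $u$. If the hypothesis of (i) holds locally uniformly in $y$, then locally
\begin{equation}\label{a holder}
|a(y)-a(z)|\leq C|y-z|^{\alpha}.
\end{equation}
To see this, subtract the two expansions on $B_{r}(z)\subseteq B_{2r}(y)$, where $r=|y-z|$, and note that $|\xi_{y}-\xi_{z}|\leq Cr^{1/2+\alpha}$ there.

\section{\texorpdfstring{$C^{1,\alpha}$}{C1,alpha} estimate of the ratio along a straight edge}\label{sec ratio}

\begin{proposition}\label{ratio}
Let $0<\alpha<1$ and let $A$ satisfy (a), (b). Let $u_{1},u_{2}$ be admissible solutions of $\dv(A\nabla u_{i})=\dv f_{i}$ in $B_{1}$, with edge coefficients $a_{1},a_{2}$, where each $f_{i}$ satisfies \eqref{field} with some $b=b_{i}(y)$, locally uniformly in $y$. Then $w=a_{1}/a_{2}$ is locally $C^{1,\alpha}$ on the open subset $\{a_{2}\neq0\}$ of the edge.
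\end{proposition}
\begin{proof}
By \eqref{a holder}, we may work in a small ball of the edge on which $|a_{2}|$ is bounded below. The edge coefficient of $u_{1}-w(y)u_{2}$ vanishes at $y$, so Proposition~\ref{expansion}(ii) gives
\begin{equation}\label{second}
u_{1}-w(y)u_{2}=P_{y}(\cdot-y)+O_{y}(r^{3/2+\alpha}),\qquad P_{y}=(p_{y}\cdot x^{T})\xi_{y}+Q_{y}(x^{\perp}).
\end{equation}

Let $z$ be a nearby edge point, and put $r=|z-y|$ and $D=w(z)-w(y)$. On $B_{r}(z)\subseteq B_{2r}(y)$, subtract from \eqref{second} the same formula at $z$. The left-hand side becomes $Du_{2}$. Now insert
\begin{equation*}
u_{2}=a_{2}(y)\xi_{y}+O_{y}(r^{1/2+\alpha}),\qquad P_{y}(x-y)=P_{y}(x-z)+\big(p_{y}\cdot(z-y)\big)\xi_{y}(x),
\end{equation*}
and translate $z$ to the origin, which leaves $\xi_{y}$ unchanged. We find that
\begin{equation*}
G:=c\,\xi_{y}-(P_{y}-P_{z}),\qquad\mbox{where }c:=Da_{2}(y)-p_{y}\cdot(z-y),
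\end{equation*}
satisfies $\|G\|_{r}\leq Cr^{3/2+\alpha}+C|D|r^{1/2+\alpha}$.

Since $\xi_{y}$ has degree $\frac12$ and $P_{y}-P_{z}$ has degree $\frac32$,
\begin{equation*}
8G(x/4)-G(x)=3c\,\xi_{y}(x).
\end{equation*}
Hence $|c|r^{1/2}\leq C\|G\|_{r}$, that is,
\begin{equation*}
|Da_{2}(y)-p_{y}\cdot(z-y)|\leq Cr^{1+\alpha}+C|D|r^{\alpha}.
\end{equation*}
For small $r$ this gives first $|D|\leq Cr$, and then
\begin{equation*}
\Big|w(z)-w(y)-\frac{p_{y}}{a_{2}(y)}\cdot(z-y)\Big|\leq C|z-y|^{1+\alpha}.
\end{equation*}
The constant is uniform in $y$ and $z$, so $w\in C^{1,\alpha}$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec proof}

By (c), $A^{n+1,n+1}$ is a function $k(x_{n+1})$. Taking $\int_{0}^{x_{n+1}}dt/k(t)$ as the new last variable turns this entry into $1$, and multiplies $F$ and the other entries by $k$. After a further linear change of $(x_{1},\dots,x_{n})$, we have
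\begin{equation}\label{normal}
A^{n+1,n+1}\equiv1,\qquad A(0)=I.
\end{equation}
These changes preserve (a)--(d), \eqref{regular}, and the boundedness of $F,\partial_{1}F,\dots,\partial_{n}F$, which is all that we use about $F$.

The standard difference quotient argument in directions parallel to $\R^{n}$ gives $\partial_{m}U\in H^{1}_{loc}$ for $m\leq n$. By the $C^{1,\beta}$ theory (Lemma~\ref{start}), $U$ is $C^{1}$ up to $\R^{n}$ from each side, and after a rotation of $\R^{n}$ the contact set near $0$ is
\begin{equation}\label{contact}
\{x_{n}\leq\gamma(x^{T}),\ x_{n+1}=0\},\qquad\gamma\in C^{1,\beta},\quad0<\beta\leq\alpha.
\end{equation}
From now on we work in a small ball about $0$.

\begin{itemize}
\item Step 1: Straightening. Let $\Phi(x)=x+\gamma(x^{T})e_{n}$, $J=(D\Phi)^{-1}$, and $u_{m}=(\partial_{m}U)\circ\Phi$ for $m\leq n$. Contact points are minima of $U|_{\R^{n}}$, so $u_{m}$ is admissible. We differentiate the equation off the contact set and use $\det D\Phi=1$ to get
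\begin{equation*}
\dv(\tilde{A}\nabla u_{m})=\dv f_{m}\ \mbox{off }S,\qquad\tilde{A}=J(A\circ\Phi)J^{t},
\end{equation*}
where, with $c_{mq}=-J\big((\partial_{m}A)\circ\Phi\big)e_{q}$,
\begin{equation}\label{fm}
f_{m}=\sum_{q\leq n}u_{q}c_{mq}+e_{n+1}\int_{0}^{x_{n+1}}(\partial_{m}F)\circ\Phi(x^{T},x_{n},t)\,dt.
\end{equation}
By (b) and (c), there is no term with $q=n+1$, and $c_{mq}\cdot e_{n+1}=0$. The fields $c_{mq}$ are $C^{\beta}$, and $\tilde{A}$ satisfies (a), (b) with exponent $\beta$. Below, $\xi_{y}$ is the profile of $\tilde{A}$.

\item Step 2: Expansions. The $f_{m}$ are bounded, so Proposition~\ref{expansion}(i) with exponent $\min\{\beta,\frac12\}$ gives $u_{m}=O_{y}(r^{1/2})$. Then $f_{m}=O_{y}(r^{1/2})$, and the proposition applies with exponent $\beta$:
\begin{equation}\label{um}
u_{m}=a_{m}(y)\xi_{y}+O_{y}(r^{1/2+\beta}).
\end{equation}
The integral in \eqref{fm} is $O_{y}(r)$, and it is absent if $\beta>\frac12$, since then $F\equiv0$. Hence $f_{m}$ satisfies \eqref{field} with exponent $\beta$ and $b=\sum_{q}a_{q}(y)c_{mq}(y)$.

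\item Step 3: The slope of $\Gamma$. For $i<n$, the derivatives of $U\circ\Phi$ in $x_{i}$ and $x_{n}$ are $u_{i}+u_{n}\partial_{i}\gamma$ and $u_{n}$. Thus $\partial_{n}(u_{i}+u_{n}\partial_{i}\gamma)=\partial_{i}u_{n}$ as distributions. By \eqref{um}, $r^{-1/2}u_{m}(y+rx)\to a_{m}(y)\xi_{y}$ in $L^{2}(B_{1})$ as $r\to0$, so the identity passes to the limit. Since $\partial_{i}\xi_{y}=0$ and $\partial_{n}\xi_{y}\not\equiv0$, we obtain
\begin{equation}\label{slope}
a_{i}+a_{n}\partial_{i}\gamma=0\quad\mbox{on the edge}.
\end{equation}

\item Step 4: Non-degeneracy. Suppose that $a_{n}(0)=0$, and let $\varepsilon=\min\{\beta,\frac12\}$. By \eqref{slope} all $a_{m}(0)$ vanish, so Proposition~\ref{expansion}(i) gives $\nabla\partial_{m}U=O_{0}(r^{\varepsilon-1/2})$ for $m\leq n$. In the upper half ball $B_{r}^{+}$, \eqref{normal} gives $\partial_{n+1}^{2}U=F-\sum_{p,q\leq n}\partial_{p}(A^{pq}\partial_{q}U)$. Therefore
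\begin{equation*}
\Big(\fint_{B_{r}^{+}}|D^{2}U|^{2}\Big)^{1/2}\leq Cr^{\varepsilon-1/2}.
\end{equation*}
The functions $U,\partial_{1}U,\dots,\partial_{n}U$ vanish on the contact set, and by evenness $\partial_{n+1}U$ vanishes on the rest of $\R^{n}$. By \eqref{contact}, each of these two sets fills a fixed fraction of $B_{r}\cap\R^{n}$. Two applications of the Poincar\'e inequality give $\|U\|_{r}\leq Cr^{3/2+\varepsilon}$, contrary to \eqref{regular}. So $a_{n}(0)\neq0$.

\item Step 5: Conclusion. By Proposition~\ref{ratio} and \eqref{slope}, $\partial_{i}\gamma=-a_{i}/a_{n}$ is $C^{1,\beta}$ near $0$. In particular, \eqref{contact} holds with $\beta=\alpha$. Running the argument again with this exponent gives $\gamma\in C^{2,\alpha}$.\qed
\end{itemize}

\appendix
\section{The initial \texorpdfstring{$C^{1,\beta}$}{C1,beta} regularity}\label{app start}

We use the following interior results of R\"uland and Shi \cite[Theorems 1 and 2]{RS17}.

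\begin{theorem}\label{RS}
Let $\sigma\in(0,1)$, $\sigma\neq\frac12$. Let $U$ solve the thin obstacle problem with a uniformly elliptic matrix $\bar{A}\in C^{\sigma}$ and right-hand side $\dv g$, $g\in C^{\sigma}$. Assume $\bar{A}(0)=I$, $g(0)=0$, and $\bar{A}^{i,n+1}=0$ on $\R^{n}$ for $i\leq n$. Then $U$ is locally $C^{1,\min\{\sigma,1/2\}}$ up to $\R^{n}$ from each side. If moreover $\sigma>\frac12$, $0\in\Gamma$, and
\begin{equation*}
\liminf_{r\to0}\frac{\log\|U-\partial_{n+1}U(0)x_{n+1}\|_{r}}{\log r}<1+\sigma,
\end{equation*}
then near $0$ the set $\Gamma$ is an $(n-1)$-dimensional $C^{1,\beta}$ manifold for some $\beta>0$.
\end{theorem}

It is noted in \cite[Remark 4.3]{RS17} that even symmetry allows less regular coefficients. For completeness, we deduce what we need from the theorem as stated.

\begin{lemma}\label{start}
In the setting of Section~\ref{sec proof}, $U$ is $C^{1}$ up to $\R^{n}$ from each side near $0$, and \eqref{contact} holds after a rotation of $\R^{n}$.
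\end{lemma}
\begin{proof}
Fix an irrational $\varepsilon\in(0,\min\{\alpha,\frac12\})$. A bounded function is locally the divergence of a $C^{\varepsilon}$ field, so $U\in C^{1,\varepsilon}$ on each side by Theorem~\ref{RS}. Also $\nabla U(0)=0$, because $0$ is a minimum of $U|_{\R^{n}}$ and a limit of non-contact points of $\R^{n}$, where $\partial_{n+1}U=0$.

Let $\bar{A}(x)=A(x^{T},x_{n},0)\in C^{1,\alpha}$. By \eqref{normal}, $U$ also solves the problem with matrix $\bar{A}$ and right-hand side
\begin{equation*}
\bar{F}=F-\sum_{p,q\leq n}\partial_{p}\big((A-\bar{A})^{pq}\partial_{q}U\big)\in L^{2}_{loc}.
\end{equation*}
Suppose that $U\in C^{1,\sigma}$ on each side, where $\sigma<\frac12$ is a positive integer multiple of $\varepsilon$, and put $\tau=\sigma+\varepsilon<1$. The interior Schauder estimate for the equation of $\partial_{q}U$ in $B_{|x_{n+1}|/2}(x)$ gives $|\nabla\partial_{q}U(x)|\leq C|x_{n+1}|^{\sigma-1}$ for $q\leq n$. Hence $|\bar{F}|\leq C|x_{n+1}|^{\tau-1}$, and $\int_{B_{r}(x)}|\bar{F}|\leq Cr^{n+\tau}$ for all balls near $0$. By Morrey's estimate for the Newtonian potential, $\bar{F}=\dv g$ near $0$ with $g\in C^{\tau}$, and we may take $g(0)=0$.

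If $\tau<\frac12$, Theorem~\ref{RS} gives $U\in C^{1,\tau}$ and we repeat the argument. After finitely many steps $\tau>\frac12$. Then Theorem~\ref{RS} and \eqref{regular} show that $\Gamma$ is a $C^{1,\beta}$ graph near $0$.

On each side of $\Gamma$ in $\R^{n}$, either $U>0$ or $U\equiv0$, and $U>0$ on at least one side. Suppose that $U>0$ on both. The contact set is then $\Gamma$, which has zero capacity, so $\dv(\bar{A}\nabla U)=\dv g$ in a full ball. The Schauder estimate gives $|U|\leq C|x|^{1+\tau}$, contrary to \eqref{regular}. This proves \eqref{contact}.
\end{proof}

\begin{remark}\label{frequency}
In \cite{Z}, regular points are introduced by the condition
\begin{equation*}
N(r):=r\int_{B_{r}}|\nabla U|^{2}\Big/\int_{\partial B_{r}}U^{2}\longrightarrow\frac32,
\end{equation*}
which we read in coordinates with $A(0)=I$. Let $H(r)=(\fint_{\partial B_{r}}U^{2})^{1/2}$ and $e(r)=r^{2}\|F\|_{L^{\infty}}/H(r)$. The condition implies \eqref{regular} as soon as $\liminf_{r\to0}e(r)=0$, that is, as soon as $F$ disappears in some blow-up.

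Indeed, let $r_{j}\to0$ with $e(r_{j})\to0$. The functions $U(r_{j}x)/H(r_{j})$ are bounded in $H^{1}(B_{1})$. Along subsequences they converge, in $L^{2}(\partial B_{1})$ and $H^{1}_{loc}(B_{1})$, to nonzero solutions for $A=I$, $F=0$. These limits have constant frequency $3/2$, so they are $3/2$-homogeneous \cite{ACS08}. Hence $H(r_{j}/2)/H(r_{j})\to2^{-3/2}$, and $\|U\|_{r_{j}}$ is comparable to $H(r_{j})$. In particular $e(r/2)\leq\frac34e(r)$ whenever $r$ and $e(r)$ are small. So we may take $r_{j}=2^{-j}r_{0}$, and \eqref{regular} follows.

Some such proviso has to be understood when $F\not\equiv0$. The function $U=x_{1}^{2}+\dots+x_{n}^{2}-cx_{n+1}^{2}$ solves \eqref{signorini} with $A=I$ and $F=2(n-c)$, and its free boundary is a single point. Its frequency does not depend on $r$, and equals $4/(n+3)$ for $c=-1$ and $2$ for $c=n$. It therefore equals $3/2$ for some $c$.
\end{remark}

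\section{Proof of Theorem~\ref{harnack}}\label{app pointwise}

Proposition~\ref{ratio} contains the $C^{1,\alpha}$ estimate. The pointwise statements follow from classical Schauder theory away from the edge.

\begin{itemize}
\item Step 1: Reduction to even solutions. By (b) and (d), the even and odd parts of $u_{i}$ solve equations of the same kind. The odd part vanishes on $\R^{n}$, and its field is $C^{\alpha}$ up to $\R^{n}$ from each side. By the boundary Schauder estimate, it is $x_{n+1}$ times a $C^{\alpha}$ function. With $\kappa=\kappa(x^{T})$ we have
\begin{equation*}
x_{n+1}/\xi_{x^{T}}=2\kappa^{-1}\im(x_{n}+i\kappa x_{n+1})^{1/2}.
\end{equation*}
So the odd part has property $(\mathcal{F}_{A})$, with a factor $h$ that vanishes on the edge. The even part of $u_{2}$ is still at least $c_{0}\xi$. We may thus assume that $u_{1},u_{2}$ are even.

\item Step 2: The edge. Property $(\mathcal{F}_{A})$ and $f_{i}\cdot e_{n+1}=0$ imply \eqref{field}. Moreover $\phi_{i}$ is the divergence of $e_{n+1}\int_{0}^{x_{n+1}}\phi_{i}\,dt=O_{y}(r)$. Hence Proposition~\ref{ratio} applies. As $u_{2}\geq c_{0}\xi$ forces $a_{2}>0$, the ratio $a_{1}/a_{2}$ is $C^{1,\alpha}$ on $\R^{n-1}\cap B_{1/2}$. Dropping the index $i$, it remains to show that $h=u/\xi_{x^{T}}$ is $C^{\alpha}$ in $B_{1/2}^{+}$ and tends to $a$ at the edge.

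\item Step 3: Away from the edge. Let $\bar{x}\in B_{1/2}^{+}$, $y=\bar{x}^{T}$, $\rho=|\bar{x}^{\perp}|$, and $W=B_{\rho/4}(\bar{x})\cap\{x_{n+1}>0\}$. By Proposition~\ref{expansion}(i),
\begin{equation*}
v(x)=\rho^{-1/2-\alpha}\big(u-a(y)\xi_{y}\big)(y+\rho x)
\end{equation*}
is bounded in $L^{2}$ on the ball $B^{*}=B_{1/2}((\bar{x}-y)/\rho)$, uniformly in $\bar{x}$. It vanishes on $S$, and off $S$ it solves the equation with matrix $A(y+\rho x)$ and right-hand side $\dv g+\rho^{3/2-\alpha}\phi(y+\rho x)$, where
\begin{equation*}
g=\rho^{1/2-\alpha}f(y+\rho x)+a(y)\rho^{-\alpha}\big(A(y)-A(y+\rho x)\big)\nabla\xi_{y}.
\end{equation*}
In $B^{*}$, the field $g$ is bounded in $C^{\alpha}$ up to each face of $S$. The interior and boundary Schauder estimates bound $v$ in $C^{1,\alpha}$ on $(W-y)/\rho$. On that set $\xi_{y}$ is smooth and positive, and it vanishes exactly to first order on $S$. So $v/\xi_{y}$ is bounded in $C^{\alpha}$. Scaling back,
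\begin{equation}\label{whitney}
\sup_{W}|u/\xi_{y}-a(y)|\leq C\rho^{\alpha},\qquad[u/\xi_{y}]_{C^{\alpha}(W)}\leq C.
\end{equation}
Finally, $\xi_{y}/\xi_{x^{T}}=1+(\kappa(x^{T})-\kappa(y))\Psi$, where $\Psi$ is a smooth function of $\kappa(x^{T})$, $\kappa(y)$ and $\arg(x_{n}+ix_{n+1})\in[0,\pi]$. Hence \eqref{whitney} also holds with $h$ in place of $u/\xi_{y}$.

\item Step 4: Patching. Let $x,\bar{x}\in B_{1/2}^{+}$ with $|x^{\perp}|\leq|\bar{x}^{\perp}|=\rho$. If $|x-\bar{x}|<\rho/4$, the second bound in \eqref{whitney} applies. Otherwise the first bound and \eqref{a holder} give
\begin{equation*}
|h(x)-h(\bar{x})|\leq C\rho^{\alpha}+|a(x^{T})-a(\bar{x}^{T})|\leq C|x-\bar{x}|^{\alpha}.
\end{equation*}
Thus $h\in C^{\alpha}(B_{1/2}^{+})$, and $h=a$ on the edge.\qed
\end{itemize}

\end{document}
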